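\documentclass[10pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\noindent \textit{#1.} }{\hfill $\Box$\par\medskip}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathcal{E}}

\title{A short proof of the weighted moment criterion for a Branching Process in a Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $W$ be the limit of the normalized population size $W_n$ of a supercritical branching process in an i.i.d.\ random environment. Liang and Liu (2010) characterized the finiteness of $\E W^{\alpha}\ell(W)$ for $\alpha>1$ and $\ell$ slowly varying. We derive their theorem from one linear recursion, obtained by applying an elementary inequality to the subtrees of the first generation. The proof needs no Burkholder-type inequality, no prior result on the moments of $W$, and no induction on the exponent.
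\end{abstract}

\section{Introduction and main results}

Bingham and Doney (1974) discovered that the normalized limit $W$ of a supercritical Galton-Watson process $(Z_n)$ has essentially the same integrability as $Z_1$. For $\alpha>1$ and $\ell$ slowly varying, they proved that $\E W^\alpha\ell(W)$ and $\E Z_1^\alpha\ell(Z_1)$ are finite together when $W$ is non-degenerate, under a restriction on $\ell$ if $\alpha$ is an integer. Alsmeyer and R\"osler (2004) needed a restriction only when $\alpha$ is a power of $2$. Liang and Liu \cite{LL10} removed it entirely and allowed a random environment. Our purpose is to give a short and elementary proof of their theorem.

We keep their notation. The environment $\zeta=(\zeta_0,\zeta_1,\ldots)$ is an i.i.d.\ sequence, and each $\zeta_n$ determines a law $p(\zeta_n)=\{p_j(\zeta_n):j\ge0\}$ with mean $m_n\in(0,\infty)$. To every finite sequence $u$ of positive integers is attached an offspring number $X_u$. Given $\zeta$, these are independent, and $X_u$ has law $p(\zeta_n)$ when $u$ has length $|u|=n$. The population starts from the empty sequence, the children of $u$ are the sequences $ui$ with $1\le i\le X_u$, and $Z_n$ is the size of generation $n$. We write $\P$ and $\E$ for the annealed law and expectation, and $\E_\zeta=\E(\cdot|\zeta)$. The process is supercritical: $\E\ln m_0\in(0,\infty]$. The sequence
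\[
W_0=1,\qquad W_n=\frac{Z_n}{m_0\cdots m_{n-1}}\quad(n\ge1)
\]
is a nonnegative martingale for $\EE_n=\sigma\{\zeta,X_u:|u|<n\}$, with $\E_\zeta W_n=1$. Hence
\[
W=\lim_{n\to\infty}W_n\qquad\text{and}\qquad W^*=\sup_{n\ge0}W_n
\]
exist and are finite a.s., and $\E W\le1$.

A measurable function $\ell:[0,\infty)\to[0,\infty)$ is slowly varying at $\infty$ if $\ell(x)>0$ for large $x$ and $\ell(tx)/\ell(x)\to1$ as $x\to\infty$, for each $t>0$. As in \cite{LL10}, $\ell$ is assumed bounded on compact sets. Karamata's representation theorem \cite[Theorem 1.3.1]{BGT87} states that, for some $a_0>0$,
\begin{equation}\label{rep}
\ell(x)=c(x)\exp\left(\int_{a_0}^x\epsilon(u)\frac{du}{u}\right),\qquad x\ge a_0,
\end{equation}
where $c(x)\to c\in(0,\infty)$ and $\epsilon(x)\to0$ as $x\to\infty$.

\begin{theorem}[Liang and Liu {\cite[Theorem 1.1]{LL10}}]\label{thm1}
Suppose that $\alpha$ is an interior point of $\{a>1:\E m_0^{1-a}<1\}$ and that $\ell$ is slowly varying at $\infty$, with $\ell(1)>0$ in the case where $W_1=1$ a.s. Then each of the following conditions implies the other two:
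\begin{itemize}
\item[\rm(a)] $\E W_1^\alpha\ell(W_1)<\infty$;
\item[\rm(b)] $\E W^{*\alpha}\ell(W^*)<\infty$;
\item[\rm(c)] $0<\E W^\alpha\ell(W)<\infty$.
\end{itemize}
\end{theorem}

The proviso on $\ell(1)$ is implicit in \cite{LL10}, where the proof begins by making $\ell$ strictly positive. It cannot be dropped: if $W_1=1$ a.s., the offspring laws are point masses, so that $W=1$ a.s.\ and the moment in (c) equals $\ell(1)$.

The substantial implication is (a)$\Rightarrow$(b). We prove it as an inequality, in which regular variation plays no part. Fix $0<r\le s<\infty$, let $f:[0,\infty)\to[0,\infty)$ satisfy
\begin{equation}\label{H}
f(tx)\le\max(t^r,t^s)\,f(x)\qquad\text{for all } t,x\ge0,
\end{equation}
and put $\phi(x)=xf(x)$.

\begin{theorem}\label{thm2}
If $\rho:=\E\max(m_0^{-r},m_0^{-s})<1$, then
\[
\E\phi(W^*)\le C\,\E\phi(W_1),
\]
where $C<\infty$ depends only on $r$, $s$ and $\rho$.
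\end{theorem}

The choice $f(x)=x^{\alpha-1}$, $r=s=\alpha-1$ gives the sufficiency part of the criterion of Guivarc'h and Liu (2001): $0<\E W^\alpha<\infty$ when $\E m_0^{1-\alpha}<1$ and $\E W_1^\alpha<\infty$.

The proof in \cite{LL10} takes that criterion as an input. Following Alsmeyer and R\"osler (2004), it applies Burkholder-Davis-Gundy inequalities to $(W_n)$ and again to each increment, after modifying $\phi$ so that $\phi(x^{1/\beta})$ is convex for some $\beta>1$. It then bounds four series by Potter's and H\"older's inequalities. This double martingale method is also the one used by Alsmeyer and Kuhlbusch (2010) for weighted branching processes, and by Xiao, Li and Liang (2026) for multitype processes. For the Galton-Watson process with $\ell=1$, a simple probabilistic proof was given by Janson (2019).

Here we show directly that
\[
\E\phi(W_{n+1})\le\sqrt{\rho}\;\E\phi(W_n)+K\,\E\phi(W_1)
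\]
for a constant $K$. Beyond the basic convergence theorems, we use only (\ref{rep}), Jensen's inequality and Doob's maximal inequality.

The ingredients have classical sources. Moment recursions over the first generation go back at least to Kahane and Peyri\`ere (1976); see also Liu (2000). These works deal with powers, by induction on the integer part of the exponent. The removal of one summand in Lemma \ref{lem1} is the device by which Rosenthal (1970) proved his inequality for nonnegative variables. It can also be read as one step of the size-biasing of Lyons, Pemantle and Peres (1995), which Alsmeyer and Iksanov (2009) applied to moments in branching random walks. The observation made here is that this device works for every $f$ satisfying (\ref{H}), with a leading constant arbitrarily close to $1$, and that this is enough to close the recursion in a random environment.

Section 2 contains two inequalities for $\phi$. In Section 3 we reduce $x^\alpha\ell(x)$ to such a function $\phi$. Both theorems are proved in Section 4. The separate results of \cite{LL10} for $\alpha=1$ are not considered.

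\section{Key inequalities}

Let $f$ satisfy (\ref{H}). Taking $t\le1$ shows that $f$ and $\phi$ are nondecreasing, and taking $t\ge1$ gives
\begin{equation}\label{growth}
f(tx)\le t^sf(x),\qquad\phi(tx)\le t^{s+1}\phi(x)\qquad(t\ge1).
\end{equation}
By the monotonicity of $f$, the function $\Phi(x)=\int_0^xf(u)\,du$ is convex, and
\begin{equation}\label{Phi}
\phi(x/2)\le\Phi(x)\le\phi(x).
\end{equation}

\begin{lemma}\label{lem1}
For each $\lambda>1$ there is a constant $K=K(\lambda,s)\ge1$ with the following property. If $Y_1,\ldots,Y_k$ are independent, nonnegative and integrable, and $S=Y_1+\cdots+Y_k$, then
\[
\E\phi(S)\le\lambda\sum_{i=1}^k\E\phi(Y_i)+K\phi(\E S).
\]
\end{lemma}

\begin{proof}
We may assume that $k\ge1$ and that each $\E\phi(Y_i)$ is finite. Then $\E\phi(S)<\infty$, by (\ref{growth}) and $S\le k\max_iY_i$. Define $\eta\in(0,1)$ by $(1-\eta)^{-s-1}=\lambda$.

For each $i$, either $Y_i\ge(1-\eta)S$ or $S-Y_i\ge\eta S$. So by (\ref{growth}),
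\[
f(S)\le(1-\eta)^{-s}f(Y_i)+\eta^{-s}f(S-Y_i).
\]
Multiply by $Y_i$, take expectations and sum over $i$. Since $S-Y_i$ is independent of $Y_i$ and is at most $S$, we obtain
\begin{equation}\label{loo}
\E\phi(S)\le(1-\eta)^{-s}\sum_{i=1}^k\E\phi(Y_i)+\eta^{-s}\,\E S\;\E f(S).
\end{equation}
For all $x,y\ge0$ we have $yf(x)\le\phi(\max(x,y))\le\phi(x)+\phi(y)$. With $y=\eta^{-s-1}\E S$, the last term of (\ref{loo}) is therefore
\[
\eta\,y\,\E f(S)\le\eta\,\E\phi(S)+\eta\,\phi(y)\le\eta\,\E\phi(S)+\eta^{1-(s+1)^2}\phi(\E S).
\]
Move $\eta\,\E\phi(S)$ to the left side of (\ref{loo}) and divide by $1-\eta$.
\end{proof}

The second lemma is a standard integrated form of Doob's inequality.

\begin{lemma}\label{lem2}
We have $\E\phi(W^*)\le4^{s+1}r^{-1}\sup_{n\ge1}\E\phi(W_n)$.
\end{lemma}

\begin{proof}
Let $M_n=\max_{0\le k\le n}W_k$ and $x>0$. Doob's maximal inequality is the first step in
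\[
2x\,\P(M_n>2x)\le\E W_n\mathbf{1}_{\{M_n>2x\}}\le\E W_n\mathbf{1}_{\{W_n>x\}}+x\,\P(M_n>2x).
\]
Thus $x\,\P(M_n>2x)\le\E W_n\mathbf{1}_{\{W_n>x\}}$. By (\ref{H}), $\int_0^yf(x)\,dx/x\le f(y)\int_0^1t^{r-1}dt=f(y)/r$. Hence
\[
\E\Phi(M_n/2)=\int_0^\infty f(x)\,\P(M_n>2x)\,dx\le\E\left(W_n\int_0^{W_n}f(x)\frac{dx}{x}\right)\le\frac1r\,\E\phi(W_n).
\]
Let $n\to\infty$ by monotone convergence, and note that $\phi(x)\le4^{s+1}\Phi(x/2)$ by (\ref{growth}) and (\ref{Phi}).
\end{proof}

\section{A corrected version of the weight function}

\begin{lemma}\label{lem3}
Let $0<\delta<\alpha-1$ and let $\ell$ be slowly varying at $\infty$. There is a function $f$, strictly positive on $(0,\infty)$, such that:
\begin{itemize}
\item[\rm(i)] (\ref{H}) holds with $r=\alpha-1-\delta$ and $s=\alpha-1+\delta$;
\item[\rm(ii)] for every random variable $Y$ with values in $[0,\infty)$, $\E Yf(Y)<\infty$ if and only if $\E Y^\alpha\ell(Y)<\infty$.
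\end{itemize}
\end{lemma}

\begin{proof}
In (\ref{rep}), choose $a\ge a_0$ such that $|\epsilon|\le\delta$ on $[a,\infty)$, and set
\[
f(x)=x^{\alpha-1}\exp\left(\int_a^{\max(a,x)}\epsilon(u)\frac{du}{u}\right),\qquad x\ge0.
\]
Then $f(0)=0$ and $f(tx)/f(x)\le t^{\alpha-1}e^{\delta|\ln t|}$ for $t,x>0$, which is (i). The functions $xf(x)$ and $x^\alpha\ell(x)$ are bounded on compact sets, and their ratio has a limit in $(0,\infty)$ as $x\to\infty$. This gives (ii).
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

For each $i\ge1$, let $(W_n^{(i)})_{n\ge0}$ be the normalized population size built from the variables $(X_{iu})_u$ and the environment $(\zeta_1,\zeta_2,\ldots)$. Sorting individuals by their ancestor in the first generation gives
\begin{equation}\label{dec}
W_{n+1}=\sum_{i=1}^{Z_1}\frac{W_n^{(i)}}{m_0}.
\end{equation}
Two facts follow from the construction, the second because $\zeta$ is i.i.d.:
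\begin{itemize}
\item[(A)] given $(\zeta,Z_1)$, the variables $W_n^{(1)},W_n^{(2)},\ldots$ are independent with mean $1$;
\item[(B)] under $\P$, each sequence $(W_n^{(i)})_{n\ge0}$ is independent of $(m_0,Z_1)$ and has the law of $(W_n)_{n\ge0}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $\E\phi(W_1)<\infty$. By (A), Lemma \ref{lem1} applies to the sum (\ref{dec}) conditionally on $(\zeta,Z_1)$, and the conditional mean of this sum is $Z_1/m_0=W_1$. Taking $\lambda=\rho^{-1/2}$ and then expectations, we get
\[
\E\phi(W_{n+1})\le\rho^{-1/2}\,\E\sum_{i=1}^{Z_1}\phi\bigg(\frac{W_n^{(i)}}{m_0}\bigg)+K\,\E\phi(W_1).
\]
By (\ref{H}), then (B), then $\E_\zeta Z_1=m_0$,
\[
\E\sum_{i=1}^{Z_1}\phi\bigg(\frac{W_n^{(i)}}{m_0}\bigg)\le\E\left(\frac{Z_1}{m_0}\max(m_0^{-r},m_0^{-s})\right)\E\phi(W_n)=\rho\,\E\phi(W_n).
\]
Therefore
\begin{equation}\label{rec}
\E\phi(W_{n+1})\le\sqrt\rho\;\E\phi(W_n)+K\,\E\phi(W_1).
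\end{equation}
By induction, $\E\phi(W_n)\le K(1-\sqrt\rho)^{-1}\E\phi(W_1)$ for all $n\ge1$. Lemma \ref{lem2} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By hypothesis, $\E m_0^{1-\alpha}<1$ and $\E m_0^{1-\alpha-\delta_0}<\infty$ for some $\delta_0\in(0,\alpha-1)$. For $0<\delta\le\delta_0$, the variable $\max(m_0^{1-\alpha+\delta},m_0^{1-\alpha-\delta})$ is at most $1+m_0^{1-\alpha-\delta_0}$, and it tends to $m_0^{1-\alpha}$ as $\delta\to0$. By dominated convergence, we can fix $\delta$ so that its mean $\rho$ is less than $1$. Take $f$ from Lemma \ref{lem3} and put $\phi(x)=xf(x)$. By part (ii) of that lemma, the finiteness of each moment in (a), (b) and (c) can be tested with $\phi$.

(i) That (a) implies (b) now follows from Theorem \ref{thm2}.

(ii) Assume (b). Then $\E\phi(W)\le\E\phi(W^*)<\infty$. Also $\E W^*<\infty$, since $\phi(x)\ge f(1)x$ for $x\ge1$. So $W_n\to W$ in $L^1$ and $\E W=1$. This proves (c) when $\ell>0$ on $(0,\infty)$.

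To allow zeros of $\ell$, recall that $\E W^\alpha\ell(W)=\ell(1)>0$ if $W_1=1$ a.s. Otherwise $\P(W_1>1)>0$, so there are $b>1$ and $j\ge1$ such that the i.i.d.\ events $\{p_j(\zeta_k)>0,\ j\ge bm_k\}$, $k\ge0$, have positive probability. With positive probability, the first $n$ of them occur and every individual of generations $0,\ldots,n-1$ has $j$ children, in which case $W_n\ge b^n$. As $W_n=\E(W|\EE_n)$, the variable $W$ is not essentially bounded. Since $\ell(x)>0$ for large $x$, we again have $\E W^\alpha\ell(W)>0$.

(iii) Assume (c). Then $\mu:=\E W\in(0,1]$. Letting $n\to\infty$ in (\ref{dec}) and using (B), we find $\E(W|m_0,Z_1)=\mu W_1$. By (\ref{Phi}) and the conditional Jensen inequality,
\[
\E\phi(\mu W_1/2)\le\E\Phi(\mu W_1)\le\E\Phi(W)\le\E\phi(W)<\infty.
\]
In view of (\ref{growth}), this gives (a).
\end{proof}

\noindent{\bf Remark.}\quad Two features of Lemma \ref{lem1} account for the brevity of the argument. First, $\lambda$ can be taken close to $1$, so that (\ref{rec}) is a contraction however close $\rho$ is to $1$. Second, the remainder involves only the mean of the sum, which in (\ref{dec}) is $W_1$ whatever the future environment. No quenched moment of intermediate order appears. This is why we can condition on the whole environment without the extra moment assumption discussed at the end of \cite[Section 4]{LL10}.

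\end{document}
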